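# Scaling limits of discrete optimal transport and of entropic Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every compact finite-dimensional RCD space, and in particular every closed weighted Riemannian manifold, is a scaling limit of finite reversible Markov chains whose Erbar–Maas curvatures converge to its optimal lower Ricci bound. The chains can be built on independent random samples. Conversely, every scaling limit of chains with curvature at least $K$ is an $\mathrm{RCD}(K,\infty)$ space. We also identify the limit of the discrete transport metrics for every precompact sequence of chains whose long jumps vanish. It is the $2$-Wasserstein space over the limit of explicit metrics on the state spaces. No isotropy, periodicity, stationarity or degree bound is needed.

## 1. Introduction

### Setting

A *chain* $\mathcal X=(V,Q,\pi)$ consists of a finite set $V$, irreducible jump rates $Q$, and a reversible probability measure $\pi$. Its generator is $L$.

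Fix *means* $\theta_{xy}:\mathbb R_+^2\to\mathbb R_+$. These are continuous, concave and $1$-homogeneous, with $\theta_{xy}(1,1)=1$ and $\theta_{xy}(a,b)=\theta_{yx}(b,a)$. They are therefore monotone and lie between $\min$ and $\max$. For a measure $\mu\geq0$ on $V$, put

$$\mathcal A(\mu,\psi)=\tfrac12\sum_{x,y}\theta_{xy}\big(\mu(x)Q(x,y),\mu(y)Q(y,x)\big)(\psi(x)-\psi(y))^2 ,$$

and $\mathcal A^*(\mu,\omega)=\sup_\psi\{2\langle\psi,\omega\rangle-\mathcal A(\mu,\psi)\}$. The discrete transport metric [Ma, Mi1, CHLZ] is

$$\mathcal W(\mu^0,\mu^1)^2=\inf\int_0^1\mathcal A^*(\mu_t,\dot\mu_t)\,dt,$$

where the infimum is over absolutely continuous curves in $\mathcal P(V)$ from $\mu^0$ to $\mu^1$. The function $\mathcal W^2$ is finite and jointly convex.

In all statements about curvature, the means are the logarithmic mean $\theta(a,b)=(a-b)/(\log a-\log b)$. The *entropic Ricci curvature* $\mathrm{Ric}(\mathcal X)$ is the largest $K$ for which the relative entropy is $K$-convex along $\mathcal W$-geodesics. By [EM, Theorem 4.5], it is the largest $K$ such that

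$$\tfrac12\tfrac{d}{dr}\big|_{r=0}\mathcal A(\mu+rL^*\mu,\psi-rL\psi)\ge K\mathcal A(\mu,\psi)\qquad\text{for all }\mu>0\text{ and all }\psi. \tag{1.1}$$

These notions were designed as discrete counterparts of $W_2$ and of the Lott–Sturm–Villani theory. The basic question is whether they recover the continuous theory in the limit.

### Previous results

*The metric.* Gigli and Maas [GM] proved that $\mathcal W\to W_2$ for discrete tori. García Trillos [GT] treated point clouds on the flat torus. Gladbach, Kopfer and Maas [GKM] proved convergence for finite-volume meshes under an isotropy condition, and showed that it can fail otherwise. The limit was later identified for periodic graphs, where it can be Finslerian [GKMP], and for stationary random graphs of bounded degree and edge length [GK]. All these results use a Euclidean ambient space together with isotropy or homogeneity.

*The curvature.* Entropic curvature bounds are known for discrete tori and other abelian Cayley graphs [EM, KLMP], one-dimensional Fokker–Planck schemes [Mi2], products [EM], some particle systems [FM], and Lévy processes on $\mathbb R^d$ [Er]. To my knowledge, no non-flat closed manifold was known to be a limit of chains with the correct entropic curvature.

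Consistency on smooth manifolds is known for Ollivier's curvature [HLTK, GTW], which is a different notion. There are also discretisation theorems for "rough" curvature conditions, which allow errors at the mesh scale [BS, Ta].

### Results

Define a metric on the state space by the static convex problem

$$\mathsf d(x,y)=\max\{\psi(y)-\psi(x):\ \mathcal A(\mu,\psi)\le1\text{ for all }\mu\in\mathcal P(V)\}.$$

This adapts the intrinsic metric of a Dirichlet form.

**Theorem A.** *Let $\mathcal X_n$ be chains with arbitrary means. Let $(X,d)$ be a compact metric space, and let $\iota_n:V_n\to X$ have $o(1)$-dense images. Assume that long jumps vanish:*

$$\max_x\sum_{y:\ d(\iota_nx,\iota_ny)>\delta}Q_n(x,y)\to0\qquad\text{for every }\delta>0. \tag{1.2}$$

*Then the following are equivalent, and they imply that $X$ is geodesic.*

- (a) $\max_{x,y}|\mathsf d_n(x,y)-d(\iota_nx,\iota_ny)|\to0$.
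- (b) $\sup_{\mu,\mu'}|\mathcal W_n(\mu,\mu')-W_2(\iota_{n\#}\mu,\iota_{n\#}\mu')|\to0$.

Statement (b) is Gromov–Hausdorff convergence in the sense studied in [GM, GT, GKM]. By Gromov's compactness theorem, Theorem A applies along a subsequence whenever the spaces $(V_n,\mathsf d_n)$ have uniformly bounded diameters and covering numbers, and long jumps, measured by $\mathsf d_n$, vanish.

If (1.2) and (a) hold and $\iota_{n\#}\pi_n\rightharpoonup m$, we write $\mathcal X_n\to(X,d,m)$.

**Theorem B.** *If $\mathcal X_n\to(X,d,m)$ and $\limsup\mathrm{Ric}(\mathcal X_n)\ge K$, then $(\operatorname{supp}m,d,m)$ is an $\mathrm{RCD}(K,\infty)$ space.*

Given Theorem A, this follows by a standard stability argument. Our main result is the converse.

**Theorem C.** *Let $(X,d,m)$ be a compact space with more than one point and a fully supported probability measure. Assume that it is $\mathrm{RCD}(K_0,N)$ for some $K_0\in\mathbb R$ and $1<N<\infty$. Let $K$ be the largest number for which it is $\mathrm{RCD}(K,\infty)$.*

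*There are deterministic, positive, symmetric kernels $J_n$ on $X$ with the following property. Let $x_1,x_2,\dots$ be independent with law $m$. Let $\mathcal X_n$ be the chain on $\{x_1,\dots,x_n\}$ with uniform measure and rates $J_n(x_i,x_j)/n$. Then, almost surely,*

$$\mathcal X_n\to(X,d,m)\qquad\text{and}\qquad \mathrm{Ric}(\mathcal X_n)\to K .$$

For a closed connected manifold with $m=e^{-f}\mathrm{vol}$ and $f$ smooth, $K$ is the minimum of $\mathrm{Ric}+\nabla^2f$ over unit vectors.

Together, Theorems B and C characterise lower Ricci bounds on finite-dimensional compact RCD spaces by finite Markov chains. The kernels $J_n$ are explicit mixtures of heat kernels, so the graphs are complete and weighted. We make no claim about bounded-degree approximations or about a discrete dimension bound.

We also obtain a description of all limits in the setting of [GKM].

**Corollary D.** *Consider $\zeta$-regular meshes of a bounded convex domain $\Omega$, in the sense of [GKM], with mesh size tending to zero and arbitrary means.*

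1. *Along a subsequence, $\mathcal W_n$ converges to the $2$-Wasserstein metric of a geodesic metric $d$ on $\overline\Omega$ with $c|x-y|\le d(x,y)\le|x-y|$.*
2. *For the logarithmic mean, if $\inf_n\mathrm{Ric}(\mathcal X_n)>-\infty$, then $\mathcal W_n$ converges to the Euclidean $W_2$.*

The main new tool for Theorem C is a Bochner formula for jump kernels (Lemma 4.2). In it, the heat kernel on $1$-forms takes over the role that translation invariance plays in the flat examples.

## 2. Proof of Theorem A

Call $\phi\in C^1([0,1];\mathbb R^V)$ a *subsolution* if $2\langle\dot\phi_t,\mu\rangle+\mathcal A(\mu,\phi_t)\le0$ for all $t$ and all $\mu\in\mathcal P(V)$.

Part (i) of the next lemma is the duality of [EMW, GLM]. Subsolutions were used for asymptotic lower bounds in [SW]. We include a proof that covers our class of means.

**Lemma 2.1.** *For every chain:*

- (i) $\frac12\mathcal W(\mu^0,\mu^1)^2=\sup\{\langle\phi_1,\mu^1\rangle-\langle\phi_0,\mu^0\rangle:\phi\text{ a subsolution}\}$.
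- (ii) $\mathsf d(x,y)\le\mathcal W(\delta_x,\delta_y)\le8\sqrt{\mathsf d(x,y)\operatorname{diam}\mathsf d}$.

*Proof.* (i) Along any curve, a subsolution satisfies $\frac d{dt}\langle\phi_t,\mu_t\rangle\le\frac12\mathcal A^*(\mu_t,\dot\mu_t)$. This gives "$\geq$".

For the converse, let $\mu$ range over the weakly compact convex set $L^2(0,1;\mathcal P(V))$, let $\phi\in C^1$, and put

$$\Phi(\mu,\phi)=\langle\phi_1,\mu^1\rangle-\langle\phi_0,\mu^0\rangle-\int_0^1\big[\langle\dot\phi_t,\mu_t\rangle+\tfrac12\mathcal A(\mu_t,\phi_t)\big]dt .$$

If $\sup_\phi\Phi(\mu,\phi)<\infty$, then the part of $\Phi$ that is linear in $\phi$ is bounded by $C\|\phi\|_{L^2}$. Hence $\mu$ is an $H^1$ curve from $\mu^0$ to $\mu^1$, and the supremum is half its action.

The function $\Phi$ is convex and weakly lower semicontinuous in $\mu$, and concave in $\phi$. The minimax theorem gives $\frac12\mathcal W^2\le\sup_\phi\min_\mu\Phi$. Let $h(t)$ be the maximum of the bracket over $\mathcal P(V)$. Then $\phi_t-\int_0^th$ is a subsolution whose value in (i) is $\min_\mu\Phi$.

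(ii) For the first inequality, use the subsolution $a\psi-a^2t/2$, where $a=\mathsf d(x,y)$ and $\psi$ is optimal.

By minimax, some $\mu\in\mathcal P(V)$ satisfies $\mathcal A^*(\mu,\delta_y-\delta_x)=\mathsf d(x,y)^2$. Let $D$ be the diameter of $\mathcal W$. By convexity it is attained at Dirac masses. For $0<a\le1$, go from $\delta_x$ to $(1-a^2)\delta_x+a^2\mu$, then linearly to $(1-a^2)\delta_y+a^2\mu$, and then to $\delta_y$. Convexity and monotonicity give

$$\mathcal W(\delta_x,\delta_y)\le2aD+\mathsf d(x,y)/a.$$

Taking $a=\frac14$ yields $D\le8\operatorname{diam}\mathsf d$. Now take $a=\frac14(\mathsf d(x,y)/\operatorname{diam}\mathsf d)^{1/2}$. ∎

Assume (1.2) and (a). Using $\iota_n$, we regard functions on $X$ as functions on $V_n$, and measures on $V_n$ as measures on $X$. In proving (b), we may pass to subsequences freely.

Let $f,c\in C(X)$ with $c\ge0$. We say that $f_n:V_n\to\mathbb R$ *has limit $f$ and slope $c$* if $\|f_n-f\|_\infty\to0$ and

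$$\mathcal A_n(\mu,f_n)\le\int c^2d\mu+o(1)\qquad\text{uniformly in }\mu\in\mathcal P(V_n).$$

Let $\mathcal F$ be the set of pairs $(f,c)$ obtained in this way. It is closed under uniform limits. By (a), if $(f,\ell)\in\mathcal F$ with $\ell$ constant, then $f$ is $\ell$-Lipschitz.

**Lemma 2.2 (chain rule).** *Suppose that $f^i_n$ has limit $f^i$ and slope $c^i$ for $1\leq i\le k$, and let $F\in C^1(\mathbb R^k)$. Then $F(f_n)$ has slope $\sum_i|\partial_iF(f)|c^i$. The error is uniform for $F$ in compact subsets of $C^1$.*

*Proof.* Fix $\gamma>0$. Put $a_i=|\partial_iF(f)|+\gamma$, $\tilde c_i=c^i+\gamma$, and $w_i=(a_i/\tilde c_i)\sum_ja_j\tilde c_j$.

Take $\delta$ small and $n$ large. If $d(\iota_nx,\iota_ny)\le\delta$, then the mean value theorem, Cauchy–Schwarz and uniform continuity give

$$|F(f_n(x))-F(f_n(y))|^2\le(1+\gamma)\sum_i\min\{w_i(x),w_i(y)\}\,|f^i_n(x)-f^i_n(y)|^2.$$

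The remaining edges contribute $o(1)$, by (1.2) and $\theta_{xy}\le\max$. Homogeneity and monotonicity of the means now give

$$\mathcal A_n(\mu,F(f_n))\le(1+\gamma)\sum_i\mathcal A_n(w_i\mu,f_n^i)+o(1)\le(1+\gamma)\int\Big(\sum_ja_j\tilde c_j\Big)^2d\mu+o(1).$$

Let $\gamma\to0$. ∎

**Lemma 2.3.** *Along a subsequence, and along all its further subsequences:*

- (i) *$(f,1)\in\mathcal F$ for every $1$-Lipschitz $f$.*
- (ii) *$X$ is geodesic.*
- (iii) *If $(f,c)\in\mathcal F$ and $\ell>c(z)$, then $f$ is $\ell$-Lipschitz near $z$.*

*Proof.* (i) Apply Arzelà–Ascoli to maximisers in the definition of $\mathsf d_n$. Along a diagonal subsequence we obtain, for all $z,z'$ in a countable dense set, a pair $(f,1)\in\mathcal F$ with $f(z)=0$ and $f(z')=d(z,z')$.

The class $\{f:(f,1)\in\mathcal F\}$ is closed under adding constants, changing sign, and uniform limits. It is closed under maxima by Lemma 2.2, applied to $\gamma\log(e^{a/\gamma}+e^{b/\gamma})$ with $\gamma\to0$. It therefore contains every $d(z,\cdot)$, and then every $1$-Lipschitz function $f=\inf_z[f(z)+d(z,\cdot)]$.

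(ii) Let $d_\delta$ be the infimum of the lengths of finite paths with steps at most $\delta$. Put $f=\min\{d_\delta(z,\cdot),1+\operatorname{diam}X\}$.

Cover $X$ by finitely many open balls $B_i$ of radius $\delta/2$. Choose Lipschitz functions $\chi_i$ with $\{\chi_i\ne0\}=B_i$, and $1$-Lipschitz functions $f_i$ equal to $f$ on $B_i$. Then

$$f=\sum\chi_i^2f_i\Big/\sum\chi_i^2.$$

The derivative of this expression in $\chi_i$ is $2\chi_i(f_i-f)/\sum\chi_j^2=0$. Its derivatives in the $f_i$ are nonnegative and sum to one. Hence $(f,1)\in\mathcal F$, so $d_\delta=d$ for every $\delta$. A compact space with this property is geodesic.

(iii) Suppose that $c\le\ell$ on $B(z,3r)$, and let $x,y\in B(z,r/2)$. Put $F(a,b)=\min\{|a|,b_+\}$ and

$$h=F\big(f-f(x),\ \ell(2r-d(x,\cdot))\big).$$

Fine mollifications of $F$ satisfy $|\partial_aF|+|\partial_bF|\le1$ and vanish for $b\le-\ell r/4$. Lemma 2.2 gives $(h,\ell)\in\mathcal F$. Since $h(x)=0$, we get $h(y)\le\ell d(x,y)<\ell(2r-d(x,y))$. This forces $|f(y)-f(x)|\le\ell d(x,y)$. ∎

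**(a) implies (b): lower bound.** Let $\mu^i_n\rightharpoonup\mu^i$ for $i=0,1$. Fix $\varphi\in C(X)$, a finite set $Z\subset X$, and $\gamma,\tau>0$. Let $f^z_n$ have limit $d(z,\cdot)$ and slope $1$. Define

$$\phi^n_t=-\gamma\log\sum_{z\in Z}\exp\Big(-\frac1\gamma\Big[\varphi(z)+\frac{(f_n^z)^2}{2(t+\tau)}\Big]\Big).$$

Let $w_z$ be the limits of the normalised summands. By Lemma 2.2, uniformly in $t$, the function $\phi^n_t$ has slope $\sum_z w_zd(z,\cdot)/(t+\tau)$. By Jensen's inequality, the square of this slope is at most $\lim_n(-2\dot\phi^n_t)$. Thus $\phi^n_t-o(1)t$ is a subsolution.

Apply Lemma 2.1. Let $n\to\infty$, then $\gamma\to0$, then let $Z$ become dense, and finally let $\tau\to0$. This gives

$$\liminf\tfrac12\mathcal W_n(\mu_n^0,\mu_n^1)^2\ge\int\inf_z\big[\varphi(z)+\tfrac12d(z,\cdot)^2\big]d\mu^1-\int\varphi\,d\mu^0 .$$

Kantorovich duality and compactness of $\mathcal P(X)$ yield $\mathcal W_n\ge W_2-o(1)$ uniformly.

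**(a) implies (b): upper bound.** By convexity of $\mathcal W_n^2$ and compactness, it suffices to treat $\delta_{x_n}$ and $\delta_{y_n}$ with $\iota_nx_n\to x$ and $\iota_ny_n\to y$. Choose subsolutions with

$$\phi^n_0(x_n)=0,\qquad\phi^n_1(y_n)\ge\tfrac12\mathcal W_n(\delta_{x_n},\delta_{y_n})^2-1/n.$$

They are nonincreasing in $t$. By Lemma 2.1, $\phi^n_t(v)-\phi^n_s(u)\le C/(t-s)$ for all states $u,v$ and all $s<t$. So they are uniformly bounded on compact subsets of $(0,1)$.

Mollify in time at scale $\tau$. By convexity, the result is a subsolution on $[2\tau,1-2\tau]$. Its time derivative is uniformly bounded, so it is uniformly $\mathsf d_n$-Lipschitz. After a second mollification, both the function and its time derivative are uniformly bounded and Lipschitz on $[3\tau,1-3\tau]\times V_n$.

Along a subsequence, they converge to $\phi$ and $\dot\phi$, and $(\phi_t,(-2\dot\phi_t)^{1/2})\in\mathcal F$. Let $z_t$ be a geodesic from $x$ to $y$ on this time interval, with speed $v=d(x,y)/(1-6\tau)$. Lemma 2.3(iii) gives

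$$\tfrac d{dt}\phi_t(z_t)\le\dot\phi_t+v(-2\dot\phi_t)^{1/2}\le v^2/2.$$

By monotonicity in time, $\limsup\mathcal W_n(\delta_{x_n},\delta_{y_n})^2\le d(x,y)^2/(1-6\tau)$. Let $\tau\to0$.

**(b) implies (a).** By Lemma 2.1(ii) and Arzelà–Ascoli, every subsequence of $\mathsf d_n$ has a further subsequence converging to some $d'$ with $d'\le d\le C\sqrt{d'}$. So $d'$ is a metric uniformly equivalent to $d$. The implication already proved, applied to $d'$, gives $d'=d$. ∎

## 3. Proofs of Theorem B and Corollary D

**Proof of Theorem B.** Pass to a subsequence with $\mathrm{Ric}(\mathcal X_n)\ge K_n\to K$.

The entropies relative to $\pi_n$ $\Gamma$-converge to the entropy relative to $m$. The lower bound holds because relative entropy decreases under push-forward and is jointly lower semicontinuous. For a continuous positive density $f$, a recovery sequence is $f\pi_n/\int f\,d\pi_n$, and such densities are dense in entropy.

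Let $\mu_0$ have finite entropy, and let $\mu^n_t$ be the law of the chain started from a recovery sequence. Since $\mathcal A_n^*(\mu^n_t,\dot\mu^n_t)=-\frac d{dt}\mathrm{Ent}(\mu^n_t)$, we have $\mathcal W_n(\mu^n_s,\mu^n_t)^2\le C|t-s|$. By Theorem A, a subsequence converges to a continuous curve $\mu_t$.

By [EM, Theorem 4.5], the evolution variational inequality (EVI) holds. In integrated form, for all $\nu$ and all $s<t$,

$$e^{K_n(t-s)}\mathcal W_n(\mu^n_t,\nu)^2-\mathcal W_n(\mu^n_s,\nu)^2\le2\int_0^{t-s}e^{K_nr}dr\,\big(\mathrm{Ent}(\nu)-\mathrm{Ent}(\mu^n_t)\big).$$

Insert recovery sequences for $\nu$ and use Theorem A. The limit $\mu_t$ is an $\mathrm{EVI}_K$ gradient flow of the entropy for $W_2$. By contractivity, such flows exist from every measure on $\operatorname{supp}m$. This characterises $\mathrm{RCD}(K,\infty)$, and the flow is the heat flow [AGS, Theorem 5.1]. ∎

**Proof of Corollary D.** Identify each cell with its marked point. Then (1.2) is clear.

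By $\zeta$-regularity [GKM, §2.3], linear functions with unit gradient satisfy $\mathcal A_n\le C$. Hence $\mathsf d_n(x,y)\ge c|x-y|$. The uniform upper bound $\mathcal W_n\le W_2+o(1)$ of [GKM, §6.1] and Lemma 2.1 give $\mathsf d_n(x,y)\le|x-y|+o(1)$. Arzelà–Ascoli and Theorem A prove part 1.

In part 2, every limit $(\overline\Omega,d)$ is RCD for normalised Lebesgue measure. The preceding proof shows that the laws of the chains converge to its heat flow. For initial data with converging entropies, they also converge to the Euclidean Neumann heat flow [FMP]. The distance of an RCD space is the intrinsic distance of its Dirichlet form [AGS, §6]. So $d$ is Euclidean. ∎

## 4. A Bochner formula for heat-kernel jumps

From now on, $X$, $K$ and $N$ are as in Theorem C. Unlabelled integrals are with respect to $m$. Constants $c,C$ depend only on these data, and further dependence is shown by subscripts.

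Let $P_s=e^{s\Delta}$ have kernel $p_s$. Put $p_\infty=1$ and $P_\infty f=\int f$.

### Facts from the RCD theory

**(H1)** $X$ is connected, $m$ has no atoms, and $\Delta$ has a spectral gap. The kernel $p_s$ is continuous and positive. For $r,s\le1$, Bishop–Gromov and the Gaussian bounds of [JLZ] give

$$m(B(x,r))\ge cr^N,\qquad p_s(x,y)\le Cs^{-N/2}e^{-d(x,y)^2/5s}.$$

**(H2)** [AGS] A Sobolev function with $|\nabla f|\le1$ is $1$-Lipschitz. For $s\le1$,

$$|\nabla P_sf|^2\le e^{-2Ks}P_s|\nabla f|^2,\quad P_s(f^2)-(P_sf)^2\le2se^{2|K|s}P_s|\nabla f|^2,\quad \mathrm{Lip}(P_sf)\le Cs^{-1/2}\|f\|_\infty .$$

**(H3)** The Li–Yau inequality [GaM, Theorem 1.3] gives, for $s\le1$,

$$|\nabla_xp_s|^2/p_s\le e^{-2K_0s/3}\partial_sp_s+Cp_s/s.$$

**(H4)** The heat semigroup $\vec P_s$ on square-integrable $1$-forms is self-adjoint and satisfies $dP_sf=\vec P_s\,df$ [Gi]. It obeys the Hess–Schrader–Uhlenbrock inequality $|\vec P_s\omega|\le e^{-Ks}P_s|\omega|$, proved for $\mathrm{RCD}(K,\infty)$ spaces in [Br].

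We record some consequences. By the semigroup property, $p_s$, $1/p_s$, $|\partial_sp_s|$ and $|\nabla_xp_s|$ are at most $C_T$ for $s\ge T>0$.

By (H3), for a large constant $C_1$, the symmetric kernel $q_s=s\partial_sp_s+C_1p_s$ satisfies

$$p_s+s|\partial_sp_s|\le q_s,\qquad s|\nabla_xp_s|^2/p_s\le Cq_s\qquad(s\le1). \tag{4.1}$$

Put $\Gamma_s(f)(x)=\frac12\int(f(x)-f(y))^2p_s(x,y)\,dm(y)$. For $s\le1$,

$$\Gamma_s(f)\le se^{2|K|s}P_s|\nabla f|^2+\tfrac12(P_sf-f)^2,\qquad|\Delta P_sf|^2\le\frac CsP_s|\nabla f|^2. \tag{4.2}$$

The first inequality follows from (H2). For the second, apply Cauchy–Schwarz and (4.1) to $\Delta P_sf(x)=-\int\langle\nabla f,\nabla p_s(x,\cdot)\rangle$.

### Actions and their derivatives

A *pair* $(\rho,\psi)$ consists of bounded measurable functions with $\inf\rho>0$. A function is *regular* if it is Lipschitz with bounded Laplacian, and a pair is regular if both its functions are.

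Abbreviate $\theta=\theta(\rho(x),\rho(y))$ and $g=\psi(x)-\psi(y)$. Write $\theta_1,\theta_2,\theta_{12},\dots$ for the partial derivatives of the mean. For a bounded symmetric kernel $J\ge0$ and an operator $M$, put

$$A_J(\rho,\psi)=\tfrac12\iint\theta g^2J,\qquad B_J^M(\rho,\psi)=\tfrac12\iint\big[\theta_1g^2\,M\rho(x)-2\theta g\,M\psi(x)\big]J .$$

Then $2B^M_J=\frac d{dr}\big|_{0}A_J(\rho+rM\rho,\psi-rM\psi)$, as in (1.1). We write $A_J(\rho;\cdot,\cdot)$ for the bilinear form of $A_J(\rho,\cdot)$.

For a finite measure $\nu$ on $(0,\infty]$, put

$$J[\nu]=\int p_s\,d\nu(s),\qquad L[\nu]=\int(P_s-I)\,d\nu(s).$$

The next lemma is the usual semigroup interpolation; compare [EF].

**Lemma 4.1.** *Let $M=\Delta+L[\nu]$, where $\nu=0$ is allowed. Suppose that $B^M_J\ge kA_J$ on regular pairs. Put $P=e^{tM}$ and $\lambda=e^{-2kt}$. Then every pair satisfies $A_J(\rho,P\psi)\le\lambda A_J(P\rho,\psi)$ and*

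$$2B_J^{P-I}+(\lambda-1)A_J\ \ge\ \big[A_J(P\rho,\psi)-\lambda^{-1}A_J(\rho,P\psi)\big]+\lambda^{-1}A_J(\rho,\lambda\psi-P\psi)\ \ge0. \tag{4.3}$$

*Proof.* For $0<r<t$, the pair $(e^{rM}\rho,e^{(t-r)M}\psi)$ is regular. The $r$-derivative of its action is $2B^M_J\ge2kA_J$. This gives the first claim.

Concavity and homogeneity give $\theta(a',b')\le\theta_1(a,b)a'+\theta_2(a,b)b'$, with equality at $(a',b')=(a,b)$. Hence, for any Markov operator $P$,

$$2B_J^{P-I}\ge A_J(P\rho,\psi)+A_J(\rho,\psi)-2A_J(\rho;\psi,P\psi). \tag{4.4}$$

Completing the square gives (4.3). ∎

Fix a regular pair. Write $A_s=A_{p_s}$ and $b_s=B^\Delta_{p_s}$. By homogeneity,

$$\kappa:=\rho(x)\rho(y)\theta_{12}=-\rho(x)^2\theta_{11}>0,$$

and $\kappa$ is symmetric in $x,y$. Define

$$G_s=\iint\big[\kappa g^2|\nabla\log\rho|^2(x)+2\theta|\nabla\psi|^2(x)\big]p_s,\qquad I_s=-\iint\big\langle g^2\nabla_x\theta-\theta\nabla_x(g^2),\nabla_xp_s\big\rangle .$$

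**Lemma 4.2 (Bochner formula).** *We have $2b_s=G_s+I_s$ and $|I_s|\le e^{-Ks}G_s$.*

*Proof.* The chain rule gives

$$\Delta_x\theta=\theta_1\Delta\rho-\kappa|\nabla\log\rho|^2,\qquad\Delta_x(g^2)=2g\Delta\psi+2|\nabla\psi|^2.$$

Thus $2b_s=G_s+\iint[g^2\Delta_x\theta-\theta\Delta_x(g^2)]p_s$. Integration by parts proves the identity.

Put $z=(z_1,z_2)=(\rho,\psi)$. By (H4), the bilinear form $(f,h)\mapsto\int\langle f\,dz_i,\vec P_s(h\,dz_j)\rangle$ is dominated by the kernel $e^{-Ks}|\nabla z_i|(x)|\nabla z_j|(y)p_s(x,y)$. By $L^1$–$L^\infty$ duality, starting from indicators of rectangles, it has a kernel $c_{ij}$. This kernel satisfies

$$|c_{ij}(x,y)|\le e^{-Ks}|\nabla z_i|(x)\,|\nabla z_j|(y)\,p_s(x,y),\qquad c_{ij}(x,y)=c_{ji}(y,x).$$

For a smooth function $F(z(x),z(y))$, let $\partial_i$ and $\partial_j'$ denote derivatives in $z_i(x)$ and $z_j(y)$. Then

$$\iint F\,\langle\nabla z_i(x),\nabla_xp_s\rangle=\sum_j\iint\partial'_jF\;c_{ij}.$$

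For $F=f(z(x))h(z(y))$, this is the relation $dP_s=\vec P_sd$ applied to $h(z)$. The general case follows by polynomial approximation in $C^1$.

Apply this to $F=g^2\partial_i\theta-\theta\,\partial_i(g^2)$ and sum over $i$. The expression

$$\partial_j'(g^2)\,\partial_i\theta-\partial_j'\theta\,\partial_i(g^2)$$

changes sign under $(x,i)\leftrightarrow(y,j)$, so its total contribution is zero. Only the mixed second derivatives remain:

$$I_s=-\iint\big[g^2\theta_{12}\,c_{11}+2\theta\,c_{22}\big].$$

Insert the bounds on $c_{11}$ and $c_{22}$. The inequality $ab\le(a^2+b^2)/2$ and symmetry give $|I_s|\le e^{-Ks}G_s$. ∎

If $K\ge0$, then $b_s\ge0$. With Lemma 4.1, this already shows that every bounded kernel $J[\nu]$ has nonnegative entropic curvature: $B^{L[\nu]}_{J[\nu]}\ge0$.

For every $K$, we have $b_\infty\ge0$, since $I_\infty=0$. Integration by parts also gives

$$I_s=\iint\theta\big[g^2\partial_sp_s+4g\langle\nabla\psi(x),\nabla_xp_s\rangle\big].$$

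Young's inequality then yields

$$b_s\ge-C_TA_\infty\qquad(s\ge T). \tag{4.5}$$

To recover the sharp constant, we need to measure how much $\rho$ changes across a jump. Put $u=\log\rho(x)-\log\rho(y)$ and $v=\min\{|u|,1\}$, and define

$$\hat A_s=\tfrac12\iint\theta g^2q_s,\qquad U_s=\tfrac12\iint v^2\theta g^2p_s,\qquad\hat U_s=\tfrac12\iint v^2\theta g^2q_s .$$

Note that $\hat U_s\le\hat A_s$ and $s|\partial_sA_s|\le\hat A_s$.

**Lemma 4.3.** *For $0<s\le1$,*

$$b_s\ge Ks\,\partial_sA_s-Cs\hat A_s-C(\hat A_s\hat U_s)^{1/2}. \tag{4.6}$$

*In particular, $b_s\ge-C\hat A_s$.*

*Proof.* Let $E=-\iint g^2\langle\nabla_x\theta,\nabla_xp_s\rangle$. Integration by parts gives $I_s=2E-2\partial_sA_s$.

Choose a smooth cutoff $\chi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Split $\theta=\theta^\flat+\theta^\sharp$, where $\theta^\flat=\rho(y)\chi(u)$. Both $\theta/\rho(y)=(e^u-1)/u$ and $\kappa/\rho(y)$ are smooth positive functions of $u$. Therefore

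$$|\nabla_x\theta^\flat|\le Cv\sqrt{\theta\kappa}\,|\nabla\log\rho|(x),\qquad|\theta^\sharp|\le Cv\theta .$$

Integrate only the $\theta^\sharp$ part of $E$ by parts. This gives

$$|E|\le C\iint v\theta g^2|\partial_sp_s|+C\iint v\sqrt\theta\,|g|\Big(\sqrt\theta\,|\nabla\psi|(x)+\sqrt\kappa\,|g|\,|\nabla\log\rho|(x)\Big)|\nabla_xp_s| .$$

By Cauchy–Schwarz and (4.1),

$$s|E|\le C\hat U_s^{1/2}(\hat A_s+sG_s)^{1/2},\qquad s|I_s|\le C\hat A_s^{1/2}(\hat A_s+sG_s)^{1/2}. \tag{4.7}$$

Lemma 4.2 gives $e^{-(|K|+1)s}|I_s|\le e^{-s}G_s$. Hence

$$2b_s\ge(1-e^{-s})G_s-Cs|I_s|\ge\tfrac14sG_s-C\hat A_s .$$

If $sG_s\ge C_2\hat A_s$ for a sufficiently large constant $C_2$, then $b_s\ge|K|\hat A_s$, and (4.6) follows.

Otherwise, use $G_s\ge-e^{Ks}I_s$ to obtain

$$b_s\ge\tfrac12(1-e^{Ks})I_s=(e^{Ks}-1)(\partial_sA_s-E).$$

Now (4.7) and $sG_s\le C_2\hat A_s$ give (4.6). ∎

## 5. A jump kernel with almost optimal curvature

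We combine very short jumps, which produce the diffusion, with longer jumps of large total rate but small diffusivity. The longer jumps force $U_s$ to be small for any pair that could violate the curvature bound.

### Short jumps

Put

$$\nu_\varepsilon(ds)=\tfrac{N+2}{N+3}\,\varepsilon^{-2}\min\{(s/\varepsilon)^N,(s/\varepsilon)^{-3}\}\,\mathbf 1_{(0,1]}(s)\,ds .$$

As $\varepsilon\to0$, we have $\int s\,d\nu_\varepsilon\to1$ and $\int s^2d\nu_\varepsilon\to0$. For the functions $h$ used below, all of which are $O(s^{-N/2})$, integration by parts gives

$$\Big|\int sh'(s)\,d\nu_\varepsilon\Big|\le\varepsilon|h(1)|+C\int|h|\,d\nu_\varepsilon. \tag{5.1}$$

Write $A^0=\int A_s\,d\nu_\varepsilon$.

**Lemma 5.1.** *Suppose that $\psi_\varepsilon\rightharpoonup\psi_*$ in $L^2$ and $w_\varepsilon\to w$ uniformly, where $w$ is regular and positive. If $\ell=\liminf A^0(w_\varepsilon,\psi_\varepsilon)$ is finite, then $\psi_*\in W^{1,2}$ and $\int w|\nabla\psi_*|^2\le\ell$.*

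*Proof.* By (H1), $J[\nu_\varepsilon]\to0$ uniformly away from the diagonal. By uniform continuity, we may therefore replace $\theta(w_\varepsilon(x),w_\varepsilon(y))$ by $(w(x)+w(y))/2$.

With $L=L[\nu_\varepsilon]$, the resulting bilinear form is

$$(\psi,f)\mapsto\tfrac12\int\psi\,[fLw-wLf-L(wf)].$$

For regular $h$, we have $Lh\to\Delta h$ in $L^2$. Nonnegativity of the form at $\psi_\varepsilon-f$ thus gives, for regular $f$,

$$\ell\ge-2\int\psi_*\big(w\Delta f+\langle\nabla w,\nabla f\rangle\big)-\int w|\nabla f|^2 .$$

The same inequality holds with $w$ replaced by the constant $\min w$. In that case, taking $f=P_{2r}\psi_*$ bounds $\int|\nabla P_r\psi_*|^2$ uniformly in $r$. So $\psi_*\in W^{1,2}$. Now use the original $w$, take $f=P_r\psi_*$, and let $r\to0$. ∎

### Longer jumps

Fix $\sigma\in(0,\frac14)$. Put $\eta=\sigma^2/\max p_\sigma\le\sigma^2$. Put $\beta=\sigma$ if $K<0$, and $\beta=0$ otherwise. Choose $T>0$ so small that

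$$\sqrt T\le\frac\sigma2,\qquad\eta\log\frac1{\sqrt T}\ge\frac1\sigma,\qquad p_{t+r}\le2p_t\quad\text{for }\tfrac\sigma2\le t\le\sigma,\ \ 0\le r\le\sqrt T. \tag{5.2}$$

Define measures on $[T,\infty]$ by

$$\xi=\eta\,\mathbf 1_{[T,\sigma]}(s)\frac{ds}s+\beta\delta_\infty,\qquad\xi_\varepsilon=\sum_{k\ge1}\int\frac{t^k}{k!}\,\delta_t*\xi^{*k}\;\nu_\varepsilon(dt).$$

As $\varepsilon\to0$, we have $\xi_\varepsilon\to\xi$ in total variation. Indeed, $t\nu_\varepsilon(dt)$ is an approximate identity, and the terms with $k\ge2$ have total mass at most $C_\sigma\int t^2d\nu_\varepsilon$.

Our kernel and its generator are

$$J=J[\nu_\varepsilon+\xi_\varepsilon],\qquad L=L[\nu_\varepsilon+\xi_\varepsilon].$$

Let $|\xi|$ be the total mass of $\xi$. The measure $\xi_\varepsilon$ is chosen so that, on expanding the exponential,

$$L=\int e^{t|\xi|}(e^{tM}-I)\,\nu_\varepsilon(dt),\qquad\text{where }M=\Delta+L[\xi]. \tag{5.3}$$

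**Proposition 5.2.** *For $\varepsilon\le\varepsilon_0(\sigma)$, every pair satisfies $B^L_J\ge(K-C\sqrt\sigma)A_J$.*

*Proof.* We omit the subscript $J$. Throughout, $\sigma$ is fixed, $\varepsilon$ is small, and $o(1)$ refers to $\varepsilon\to0$. Constants written $C$ do not depend on $\sigma$.

Suppose that $B^M\ge kA$ on regular pairs. Then (4.3) and (5.3) give, on all pairs,

$$B^L\ge\tfrac12\int e^{t|\xi|}(1-e^{-2kt})\,d\nu_\varepsilon\cdot A=(k+o(1))A.$$

So it suffices to prove the bound for $B^M$ on regular pairs.

Put $A^1=\eta\int_T^\sigma A_s\,ds/s$. Since $\xi_\varepsilon\to\xi$ in total variation,

$$J\ge1/C_\sigma,\qquad A=(1+o(1))(A^0+A^1+\beta A_\infty), \tag{5.4}$$

uniformly over pairs.

*Step 1: a rough bound.* Apply (5.1) to $h=p_s$ and to $h=sp_s$. In the second case, split the resulting integral at $s=\sigma$. We obtain

$$\int q_s\,d\nu_\varepsilon\le CJ[\nu_\varepsilon]+o(1)J,\qquad\int sq_s\,d\nu_\varepsilon\le C\sigma J. \tag{5.5}$$

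We claim that

$$\int b_s\,d\xi_\varepsilon\ge-CA^1-C\sigma A. \tag{5.6}$$

For $K\ge0$ this is clear, because $b_s\ge0$.

For $K<0$, (4.5) and (5.4) show that the negative part $b_s^-$ is at most $C_\sigma A$ on $[T,\infty]$. It vanishes at $\infty$. By Lemma 4.3 and $\hat A_s=s\partial_sA_s+C_1A_s$,

$$\int b_s^-\,d\xi_\varepsilon\le C\eta\int_T^\sigma\hat A_s\frac{ds}s+o(1)A\le C(\eta A_\sigma+A^1)+o(1)A .$$

Since $\eta A_\sigma\le\sigma\beta A_\infty\le2\sigma A$, the claim follows.

Lemma 4.3, (5.5) and (5.6) give $B^\Delta\ge-C_0A$ on regular pairs, with $C_0\geq0$ independent of $\sigma$.

*Step 2: pairs that could violate the bound.* Take $\varepsilon\to0$ and regular pairs $(\rho,\psi)$, depending on $\varepsilon$, with

$$\textstyle\int\rho=1,\qquad\int\psi=0,\qquad A(\rho,\psi)=1,\qquad B^M(\rho,\psi)\le K.$$

It suffices to show that $B^M\ge K-C\sqrt\sigma$ along a subsequence.

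Put $S_\varepsilon(t)=2B^{P_t-I}+e^{2C_0t}-1$. By Step 1 and (4.3), for $T\le t\le\sigma$,

$$S_\varepsilon(t)\ge0,\qquad A(P_t\rho,\psi)\le C(1+S_\varepsilon(t)).$$

Also $B^{P_\infty-I}\ge0$ by (4.4). Hence

$$B^M\ge B^\Delta-C\sigma+\frac\eta2\int_T^\sigma S_\varepsilon(t)\frac{dt}t. \tag{5.7}$$

It follows that $\eta\int_T^\sigma S_\varepsilon\,dt/t\le C$. In particular, $S_\varepsilon(t)\le C$ for some $t$. Both $P_t\rho$ and $J$ are at least $1/C_\sigma$, so $\|\psi\|_2\le C_\sigma$.

Pass to a subsequence with $\psi\rightharpoonup\psi_*$ in $L^2$ and $\rho m\rightharpoonup\mu_*$. Let $S=\liminf S_\varepsilon$. Fatou's lemma gives $\eta\int_T^\sigma S\,dt/t\le C$.

Since $P_t\rho\to P_t\mu_*$ uniformly, Lemma 5.1 gives $\psi_*\in W^{1,2}$. Put $D(t)=\int P_t|\nabla\psi_*|^2\,d\mu_*$. The same lemma gives, for $T\le t\le\sigma$,

$$D(t)\le\liminf A^0(P_t\rho,\psi)\le C(1+S(t)). \tag{5.8}$$

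Consequently,

$$\eta\int_T^\sigma t^{-1/2}D(t)\,dt\le C\sqrt\sigma. \tag{5.9}$$

By (5.2), some $\tau\in[T,\sqrt T]$ has $S(\tau)\le C\sigma$. Pass to a further subsequence with $S_\varepsilon(\tau)\le C\sigma$. Put

$$\phi=P_\tau\psi,\qquad\phi_*=P_\tau\psi_*,\qquad\alpha=D(\tau)\le C.$$

Both nonnegative terms in (4.3) are at most $C\sigma$, and $1\le\lambda\le1+C\sigma$. Therefore

$$A(\rho,\psi-\phi)\le C\sigma,\qquad A(P_\tau\rho,\psi)\le A(\rho,\phi)+C\sigma. \tag{5.10}$$

Finally, $P_{\tau/2}\psi\to P_{\tau/2}\psi_*$ uniformly. By (H2), $\phi\to\phi_*$ in Lipschitz norm.

*Step 3: $A^1$ is small.* We have $P_s\phi_*-\phi_*=\int_\tau^{s+\tau}\Delta P_t\psi_*\,dt$. By (4.2), (H2) and Cauchy–Schwarz, for $s\le\sigma$,

$$\int\Gamma_s(\phi_*)\,d\mu_*\le CsD(s+\tau)+C\sqrt s\int_\tau^{s+\tau}t^{-1/2}D(t)\,dt .$$

The logarithmic mean is at most the arithmetic mean, so $A_s(\rho,\phi)\le\int\rho\,\Gamma_s(\phi)$. Integrating against $\eta\,ds/s$ gives

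$$\limsup A^1(\rho,\phi)\le C\eta\sqrt\sigma\int_\tau^{\sigma+\tau}t^{-1/2}D(t)\,dt\le C\sigma.$$

The last inequality uses (5.9), together with the third condition in (5.2) for the interval $[\sigma,\sigma+\tau]$. By (5.10), also $A^1(\rho,\psi)\le C\sigma$.

*Step 4: the logarithmic and arithmetic actions nearly agree.* Since $b_\infty\ge0$, Lemma 4.1 gives $A_\infty(\rho,\phi)\le A_\infty(P_\tau\rho,\psi)$. Combining this with (5.4), (5.8), (5.10) and Step 3, we get

$$\int A_s(\rho,\phi)\,d\nu_\varepsilon\ge\alpha-C\sigma .$$

On the other hand, $|\nabla\phi|^2\le e^{2|K|\tau}P_\tau|\nabla\psi_*|^2+o(1)$ uniformly. Moreover, $\|\Delta\phi\|_\infty\le C_\sigma$ and $|p_{s+\tau}-p_\tau|\le C_\sigma s$. So (4.2) gives, for $s\le1$,

$$A_s(\rho,\phi)\le\int\rho\,\Gamma_s(\phi)\le(\alpha+C\sigma)s+C_\sigma s^2 .$$

Since $\int s\,d\nu_\varepsilon\to1$ and $\int s^2d\nu_\varepsilon\to0$, the last two displays imply

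$$\int|A_s(\rho,\phi)-\alpha s|\,d\nu_\varepsilon\le C\sigma,\qquad\int\Big[\int\rho\,\Gamma_s(\phi)-A_s(\rho,\phi)\Big]d\nu_\varepsilon\le C\sigma .$$

The ratio of the arithmetic mean to the logarithmic mean is $\frac u2\coth\frac u2\ge1+cv^2$. The second estimate therefore gives $\int U_s(\rho,\phi)\,d\nu_\varepsilon\le C\sigma$.

By (5.10) and Cauchy–Schwarz, these bounds transfer to $\psi$:

$$\int|A_s(\rho,\psi)-\alpha s|\,d\nu_\varepsilon\le C\sqrt\sigma,\qquad\int U_s(\rho,\psi)\,d\nu_\varepsilon\le C\sigma. \tag{5.11}$$

*Step 5: conclusion.* All quantities now refer to $(\rho,\psi)$. By (5.5) and (5.11),

$$\int\hat A_s\,d\nu_\varepsilon\le C,\qquad\int s\hat A_s\,d\nu_\varepsilon\le C\sigma,\qquad\int\hat U_s\,d\nu_\varepsilon\le C\sigma.$$

Apply (5.1) to $h=A_s-\alpha s$, and use (5.11), (5.4) and Step 3. This gives

$$\int s\,\partial_sA_s\,d\nu_\varepsilon=\alpha+O(\sqrt\sigma)=A^0+O(\sqrt\sigma)=1-\beta A_\infty+O(\sqrt\sigma).$$

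Integrate (4.6) against $\nu_\varepsilon$ and add (5.6). Since $K\beta\le0$,

$$B^\Delta\ge K(1-\beta A_\infty)-C\sqrt\sigma\ge K-C\sqrt\sigma .$$

Inequality (5.7) completes the proof. ∎

## 6. Proof of Theorem C

Put $H=\varepsilon^{-N-2}$. By (H1) and (H2), we may decrease $\varepsilon_0(\sigma)$ so that, for $\varepsilon\le\varepsilon_0(\sigma)$,

$$H^{-1}\le J\le H,\qquad\mathrm{Lip}\,J(\cdot,y)\le H,\qquad\int\min\{s,1\}\,d\xi_\varepsilon\le3\sigma. \tag{6.1}$$

Take $\varepsilon_n=n^{-1/(100N(N+2))}$. Let $\sigma_n\to0$ so slowly that $\varepsilon_n\le\varepsilon_0(\sigma_n)$ for large $n$. Let $J_n$ be the corresponding kernel and $\iota_n$ the inclusion. We usually suppress the index $n$.

### Step 1: matching the sample to $m$

We claim that almost surely, for all large $n$, there is a measurable map $\Pi:X\to V_n$ with

$$\Pi_\#m=\pi_n,\qquad d(x,\Pi x)\le H^{-12}. \tag{6.2}$$

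Put $h=n^{-1/(6N)}$, and partition $X$ into the Voronoi cells of a maximal $h$-separated set. Each cell has diameter at most $2h$ and mass at least $cn^{-1/6}$. Hence there are at most $Cn^{1/6}$ cells.

By Hoeffding's inequality and Borel–Cantelli, eventually $m$ and $\pi_n$ differ by at most $n^{-2/5}$ on each cell. The total discrepancy is then $o(n^{-1/6})$.

Call two cells adjacent if their closures meet. This graph is connected because $X$ is. Route the discrepancy along a spanning tree. The outflow from each cell is at most the total discrepancy, and so is less than the mass of that cell.

As $m$ has no atoms, each cell can give disjoint subsets of itself, of the required masses, to its neighbours. Divide each modified cell equally among the sample points of the original cell. The resulting map moves points by at most $4h\le H^{-12}$.

The rest of the proof is deterministic. Put $\tilde J(x,y)=J(\Pi x,\Pi y)$. Then

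$$H^{-1}\le\tilde J\le H,\qquad|\tilde J-J|\le2H^{-11}.$$

### Step 2: curvature

Let $\mathcal B$ and $\tilde{\mathcal B}$ be the forms $B$ of the kernels $J$ and $\tilde J$, each taken with its own jump generator. On pairs that factor through $\Pi$, the inequality $\tilde{\mathcal B}\ge kA_{\tilde J}$ is exactly (1.1) for $\mathcal X_n$ with constant $k$.

We need a perturbation estimate that does not depend on the number of states; see [KLMP] for related results on finite chains. Normalise $\int\rho=1$ and write $g_{xy}=\psi(x)-\psi(y)$. Then

$$2\mathcal B=\iiint\big[\theta_1\,(\rho(z)-\rho(x))\,g_{xy}^2+2\theta\,g_{xy}g_{xz}\big]J(x,y)J(x,z),$$

and the same formula holds for $\tilde{\mathcal B}$ with $\tilde J$.

Put $a=\iint\theta g^2$ and $a_1=\iint\theta_1g^2=\iint\theta_2g^2$. We have $\rho(x)\theta_1\le\theta$. By concavity, for every $z$,

$$\int\theta(\rho(x),\rho(y))\,dm(y)\le\theta(\rho(x),1)\le(\theta+\theta_2)(\rho(x),\rho(z)).$$

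Cauchy–Schwarz therefore gives $\iiint\theta|g_{xy}g_{xz}|\le\sqrt{a(a+a_1)}$. Consequently,

$$2\tilde{\mathcal B}\ge H^{-2}a_1-3H^2\sqrt{a(a+a_1)},\qquad|\tilde{\mathcal B}-\mathcal B|+|A_{\tilde J}-A_J|\le CH^{-10}(a+a_1).$$

Suppose that $\tilde{\mathcal B}\le KA_{\tilde J}$. The first inequality then gives $a+a_1\le CH^8a\le CH^9A_{\tilde J}$. The second inequality and Proposition 5.2 give $\tilde{\mathcal B}\ge(K-C\sqrt\sigma-C/H)A_{\tilde J}$. Hence

$$\liminf\mathrm{Ric}(\mathcal X_n)\ge K.$$

### Step 3: long jumps, and the bound $\mathsf d_n\ge d-o(1)$

If $d(x,y)>\delta$, then $p_s(x,y)\le C_\delta\min\{s^2,1\}$. With (6.1), this proves (1.2).

Fix $\tau\in(0,1)$ and let $f=P_\tau d(z,\cdot)$. By (4.2),

$$\Gamma_s(f)\le e^{2|K|\tau}s+C_\tau s^2\qquad(s\le1),$$

and $\Gamma_s(f)\le C$ for all $s$. Bound the logarithmic mean by the arithmetic mean, and use (6.1) and (6.2). For every $\mu\in\mathcal P(V_n)$,

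$$\mathcal A_n(\mu,f)\le\sup_x\int\Gamma_s(f)(x)\,d(\nu_\varepsilon+\xi_\varepsilon)+CH^{-11}\le e^{2|K|\tau}+o(1).$$

As $\tau\to0$, we have $f\to d(z,\cdot)$ uniformly, and this convergence is uniform in $z$. Hence $\mathsf d_n\ge d-o(1)$ uniformly.

### Step 4: the bound $\mathsf d_n\le d+o(1)$

Let $\psi_n$ have $\pi_n$-mean zero and satisfy $\mathcal A_n(\mu,\psi_n)\le1$ for all $\mu\in\mathcal P(V_n)$. It suffices to show that a subsequence converges, uniformly on $V_n$, to a $1$-Lipschitz function.

Put $\tilde\psi_n=\psi_n\circ\Pi$. Averaging a density over the fibres of $\Pi$ can only increase $A_{\tilde J}(\cdot,\tilde\psi_n)$, by concavity. Since $J\le(1+o(1))\tilde J$,

$$A^0(\rho,\tilde\psi_n)\le1+o(1)\qquad\text{uniformly over probability densities }\rho. \tag{6.3}$$

Taking $\rho=1$ and using the spectral gap gives $\|\tilde\psi_n\|_2\le C$. Pass to a subsequence with weak limit $\psi_*$. Lemma 5.1, with $w=p_t(x,\cdot)$, gives $P_t|\nabla\psi_*|^2\le1$ for every $t>0$. Hence $\psi_*$ is $1$-Lipschitz.

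It remains to upgrade weak convergence to uniform convergence. Fix $x\in V_n$ and put $\rho_0=n\mathbf 1_{\Pi^{-1}(x)}$. Let $Z_t$ be the compound Poisson process with jump measure $\nu_\varepsilon$, and set

$$\rho_t=e^{tL[\nu_\varepsilon]}\rho_0=\mathbb E\,P_{Z_t}\rho_0.$$

Jumps of size at least $\varepsilon$ occur at a rate comparable to $1/\varepsilon$. So Chebyshev's inequality gives $\mathbb P(Z_t<ct)\le C\varepsilon/t$. By convexity of the entropy, (H1), and $\log n=C\log(1/\varepsilon)$, for $t\le1$ we have

$$\mathrm{Ent}(\rho_t)\le\log(Ct^{-N/2})+C\sqrt{\varepsilon/t}\,\log n\le Ct^{-1/2}.$$

The definition of the logarithmic mean gives

$$\frac d{dt}\int\tilde\psi_n\rho_t=-A^0(\rho_t;\tilde\psi_n,\log\rho_t),\qquad\frac d{dt}\mathrm{Ent}(\rho_t)=-A^0(\rho_t,\log\rho_t).$$

By (6.3) and Cauchy–Schwarz,

$$\Big|\int\tilde\psi_n(\rho_{2t}-\rho_t)\Big|\le(2t\,\mathrm{Ent}(\rho_t))^{1/2}\le Ct^{1/4}.$$

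Summing over dyadic times, for $\tau\le1$ we obtain

$$\Big|\psi_n(x)-\mathbb E\int\rho_0\,P_{Z_\tau}\tilde\psi_n\Big|\le C\tau^{1/4}. \tag{6.4}$$

With $\tau=1$, this gives $\|\psi_n\|_\infty\le C+C\|\tilde\psi_n\|_2+C\varepsilon\|\psi_n\|_\infty$. So the $\psi_n$ are uniformly bounded.

For fixed $\tau$, the mean of $Z_\tau$ tends to $\tau$ and its variance tends to zero. Also, $P_s\tilde\psi_n\to P_s\psi_*$ uniformly on $X$, and uniformly for $s$ near $\tau$. Thus (6.2) and (6.4) give

$$\limsup_n\max_{V_n}|\psi_n-P_\tau\psi_*|\le C\tau^{1/4}.$$

Letting $\tau\to0$ proves the required uniform convergence.

### Conclusion

Steps 3 and 4 establish (1.2) and condition (a) of Theorem A. By (6.2), the sets $V_n$ become dense and $\pi_n\rightharpoonup m$. Therefore $\mathcal X_n\to(X,d,m)$.

Theorem B and the maximality of $K$ give $\limsup\mathrm{Ric}(\mathcal X_n)\le K$. Together with Step 2, this proves Theorem C. ∎

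## References

- [AGS] L. Ambrosio, N. Gigli, G. Savaré, Metric measure spaces with Riemannian Ricci curvature bounded from below, *Duke Math. J.* 163 (2014).
- [BS] A.-I. Bonciocat, K.-T. Sturm, Mass transportation and rough curvature bounds for discrete spaces, *J. Funct. Anal.* 256 (2009).
- [Br] M. Braun, Heat flow on 1-forms under lower Ricci bounds. Functional inequalities, spectral theory, and heat kernel, *J. Funct. Anal.* 283 (2022); arXiv:2010.01849.
- [CHLZ] S.-N. Chow, W. Huang, Y. Li, H. Zhou, Fokker–Planck equations for a free energy functional or Markov process on a graph, *Arch. Ration. Mech. Anal.* 203 (2012).
- [Er] M. Erbar, Gradient flows of the entropy for jump processes, arXiv:1204.2190.
- [EF] M. Erbar, M. Fathi, Poincaré, modified logarithmic Sobolev and isoperimetric inequalities for Markov chains with non-negative Ricci curvature, *J. Funct. Anal.* 274 (2018).
- [EM] M. Erbar, J. Maas, Ricci curvature of finite Markov chains via convexity of the entropy, *Arch. Ration. Mech. Anal.* 206 (2012).
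- [EMW] M. Erbar, J. Maas, M. Wirth, On the geometry of geodesics in discrete optimal transport, *Calc. Var. PDE* 58 (2019).
- [FM] M. Fathi, J. Maas, Entropic Ricci curvature bounds for discrete interacting systems, arXiv:1501.00562.
- [FMP] D. Forkert, J. Maas, L. Portinale, Evolutionary Γ-convergence of entropic gradient flow structures for Fokker–Planck equations in multiple dimensions, *SIAM J. Math. Anal.* 54 (2022).
- [GLM] W. Gangbo, W. Li, C. Mou, Geodesics of minimal length in the set of probability measures on graphs, *ESAIM COCV* 25 (2019).
- [GT] N. García Trillos, Gromov–Hausdorff limit of Wasserstein spaces on point clouds, arXiv:1702.03464.
- [GTW] N. García Trillos, M. Weber, Continuum limits of Ollivier's Ricci curvature on data clouds: pointwise consistency and global lower bounds, arXiv:2307.02378.
- [GaM] N. Garofalo, A. Mondino, Li–Yau and Harnack type inequalities in $\mathrm{RCD}^*(K,N)$ metric measure spaces, *Nonlinear Anal.* 95 (2014); arXiv:1306.0494.
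- [Gi] N. Gigli, Nonsmooth differential geometry, *Mem. Amer. Math. Soc.* 251 (2018).
- [GM] N. Gigli, J. Maas, Gromov–Hausdorff convergence of discrete transportation metrics, *SIAM J. Math. Anal.* 45 (2013).
- [GK] P. Gladbach, E. Kopfer, Stochastic homogenization of dynamical discrete optimal transport, arXiv:2411.04157.
- [GKM] P. Gladbach, E. Kopfer, J. Maas, Scaling limits of discrete optimal transport, *SIAM J. Math. Anal.* 52 (2020); arXiv:1809.01092.
- [GKMP] P. Gladbach, E. Kopfer, J. Maas, L. Portinale, Homogenisation of dynamical optimal transport on periodic graphs, arXiv:2110.15321.
- [HLTK] P. van der Hoorn, G. Lippner, C. Trugenberger, D. Krioukov, Ollivier curvature of random geometric graphs converges to Ricci curvature of their Riemannian manifolds, arXiv:2009.04306.
- [JLZ] R. Jiang, H. Li, H. Zhang, Heat kernel bounds on metric measure spaces and some applications, *Potential Anal.* 44 (2016).
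- [KLMP] S. Kamtue, S. Liu, F. Münch, N. Peyerimhoff, Entropic curvature not comparable to other curvatures – or is it?, arXiv:2404.04581.
- [Ma] J. Maas, Gradient flows of the entropy for finite Markov chains, *J. Funct. Anal.* 261 (2011).
- [Mi1] A. Mielke, A gradient structure for reaction–diffusion systems and for energy-drift-diffusion systems, *Nonlinearity* 24 (2011).
- [Mi2] A. Mielke, Geodesic convexity of the relative entropy in reversible Markov chains, *Calc. Var. PDE* 48 (2013).
- [SW] D. Slepčev, A. Warren, Nonlocal Wasserstein distance: metric and asymptotic properties, arXiv:2209.08407.
- [Ta] C. Tao, Curvature-dimension conditions along discrete refinement sequences, arXiv:2610.38538.
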